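# Constant terms of powers of trinomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a complex Laurent polynomial with lowest exponent $-m<0$ and highest exponent $n>0$, and let $r(f)$ be the least $k\ge1$ for which $f^k$ has nonzero constant term. Sturmfels conjectured that $r(f)\le m+n$. For trinomials we prove that
$$r(f)\le L\,g(f),$$
where $L$ is an absolute constant and $g(f)$ is the least $k\ge1$ such that $0$ is a sum of $k$ exponents of $f$. It follows that the conjecture holds for all trinomials, except possibly when the ratio of the two gaps between the exponents lies in a fixed finite set. In those cases it holds up to an absolute constant factor. We also prove the conjecture when the two gaps are equal, and for Laurent polynomials with any number of terms whose zeros are all real.

2020 *Mathematics Subject Classification.* Primary 05A10, 05A16; Secondary 13P15, 26C10, 41A60.

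*Keywords.* Constant terms, Laurent polynomials, trinomial coefficients, real zeros.

## 1. Introduction

For $m,n\in\mathbb Z^+$ consider a Laurent polynomial
$$f(z)=\sum_{j=-m}^n a_jz^j\qquad(a_j\in\mathbb C,\ a_{-m}a_n\ne0),$$
and write $c_k(f)=[z^0]f(z)^k$. J. J. Duistermaat and W. van der Kallen [DK] proved that $c_k(f)\neq0$ for some $k\ge1$. Thus we may define
$$r(f)=\min\{k\ge1:\ c_k(f)\ne0\}.$$
If $m$ and $n$ are coprime, then $r(z^{-m}+z^n)=m+n$. The following conjecture of B. Sturmfels (see [ESV]) asserts that $r(f)$ is never larger than this.

**Conjecture 1.1.** *We always have $r(f)\le m+n$.*

D. Erman, G. G. Smith and A. Várilly-Alvarado [ESV] related the equations $c_1(f)=\cdots=c_{m+n-1}(f)=0$ to Eulerian numbers. For the analogous problem on moments of polynomials, D. Batenkov and G. Binyamini [BB] used linear differential equations to obtain bounds which are quadratic in the degree. We know of no earlier bound for $r(f)$ which is linear in $m+n$ and valid for all trinomials.

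Let
$$f(z)=\alpha_0z^{e_0}+\alpha_1z^{e_1}+\alpha_2z^{e_2}\qquad(-m=e_0<e_1<e_2=n,\ \ \alpha_0\alpha_1\alpha_2\ne0).\tag{1.1}$$
Write
$$e_1-e_0=ad,\quad e_2-e_1=bd,\quad l=a+b,$$
with $a,b\in\mathbb Z^+$ coprime, so that $m+n=ld$. Put
$$S_k=\{\nu\in\mathbb Z_{\ge0}^3:\ \nu_0+\nu_1+\nu_2=k,\ \ e_0\nu_0+e_1\nu_1+e_2\nu_2=0\},$$
and let $g=g(f)$ be the least $k\ge1$ with $S_k\neq\emptyset$. Clearly $r(f)\ge g$, with equality when $|S_g|=1$. However, for each pair $(a,b)$ the set $S_g$ can be arbitrarily large. In that case one has to exclude common zeros of hypergeometric polynomials of unbounded degree.

Our main result shows that cancellation among the terms can delay the first nonzero constant term only by a bounded factor.

**Theorem 1.2.** (i) *There is an absolute constant $L$ such that $r(f)\le Lg(f)$ for every trinomial* (1.1).

(ii) *If $l=2$, then $r(f)\le2g(f)$.*

**Corollary 1.3.** *Conjecture* 1.1 *holds for every trinomial with $l=2$ or $l\ge L$. For all trinomials we have $r(f)\le\max\{1,L/3\}(m+n)$.*

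*Proof.* If $|S_g|=1$, then $r(f)=g\le m+n$ because $(n,0,m)\in S_{m+n}$. Otherwise $g\le(m+n)/l$ by Lemma 2.1 below, and we apply Theorem 1.2. ∎

*Example* 1.4. For $f(z)=z^{-2}+xz+z^4$ we have $l=2$, $g=3$ and
$$c_3(f)=3(x^2+1),\qquad c_6(f)=15(x^4+4x^2+1).$$
If $x^2=-1$ then $r(f)=6=2g=m+n$. So Theorem 1.2(ii) is sharp.

*Remark* 1.5. Corollary 1.3 falls short of Conjecture 1.1 for trinomials in one respect: for the finitely many pairs $(a,b)$ with $3\le a+b<L$ it loses a constant factor. Our proof uses compactness and gives no numerical value of $L$.

Part (ii) of Theorem 1.2 comes from the next result, in which the number of terms is arbitrary. Below, $E_j(x)$ is the $j$th elementary symmetric polynomial, and $(t)_j=t(t+1)\cdots(t+j-1)$.

**Theorem 1.6.** *Let $f(z)=z^{-m}\prod_{i=1}^{m+n}(1+x_iz)$, and for $0\le j\le m$ set*
$$\Sigma_j=\sum_{\substack{I\subseteq\{1,\ldots,m+n\}\\|I|=j}}\Big(E_{m-j}\big((x_i)_{i\notin I}\big)\prod_{i\in I}x_i\Big)^2.$$
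*Then*
$$4^{-m}\binom{2m}mc_2(f)=c_1(f)^2-\frac12\sum_{j=1}^m\frac{(1/2)_{j-1}(m-j)!}{m!}\,\Sigma_j.\tag{1.2}$$
*Consequently, $r(f)\le2$ whenever all zeros of $f$ lie on a line through the origin.*

*Remark* 1.7. For real $x_i$, the weaker statement that $c_1(f)=0$ implies $c_2(f)\le0$ also follows from an inequality for permanents of real matrices of rank two. That inequality was proposed by A. W. Marcus [M], and we understand that it has recently been proved by D. Kunisky, D. A. Spielman and X. Yu. We do not use it, and we need the strict inequality supplied by (1.2).

Theorem 1.2 is proved in Section 2. Section 3, which is independent of Section 2, contains the proof of Theorem 1.6. Two conjectures are stated in Section 4.

## 2. Proof of Theorem 1.2

In this section $f$ has the form (1.1), and implied constants are absolute. Put
$$\ell=(\ell_0,\ell_1,\ell_2)=(-b,l,-a),\qquad X=\alpha^\ell=\frac{\alpha_1^l}{\alpha_0^b\alpha_2^a}.$$
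The primitive vector $\ell$ is orthogonal to $\mathbf 1=(1,1,1)$ and to $e=(e_0,e_1,e_2)$. Hence each nonempty $S_k$ is an arithmetic progression with difference $\ell$. In multi-index notation,
$$c_k(f)=k!\sum_{\nu\in S_k}\frac{\alpha^\nu}{\nu!}.\tag{2.1}$$
Replacing $f(z)$ by $cf(\rho z)$ with $c,\rho\in\mathbb C^*$ changes neither $X$ nor $r(f)$. As $\ell$ is primitive, any two triples $\alpha$ with the same $X$ are related in this way.

**Lemma 2.1.** *If $|S_g|\ge2$, then $g\mid d$.*

*Proof.* The lattice $\Gamma=\{\nu\in\mathbb Z^3:e\cdot\nu=0\}$ has rank two. Let $g_0\mathbb Z$, with $g_0>0$, be the set of coordinate sums of its elements. For a vector with coordinate sum $d$, the condition $e\cdot\nu=0$ reads $a\nu_1+l\nu_2=m$. This is solvable in integers, so $g_0\mid d$.

Take $\nu,\nu'\in S_g$ with $\nu'=\nu+\ell$. They generate a sublattice of index $g/g_0$ in $\Gamma$. If $g>g_0$, then $\Gamma$ contains a nonzero point $s\nu+s'\nu'$ with $0\le s,s'<1$. Since $\ell$ is primitive, $s+s'\ne1$. Replacing $(s,s')$ by $(1-s,1-s')$ if necessary, we get a point of some $S_k$ with $0<k<g$, which is impossible. So $g=g_0$. ∎

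The next lemma is of a known type; compare Y. Yu [Y] for binomial coefficients along a ray.

**Lemma 2.2.** *If $c_g(f)=0$, then $X$ is real and negative.*

*Proof.* Write $S_g=\{\nu+i\ell:0\le i\le D\}$ and put
$$\varphi(s)=\frac{\Gamma(s+1)\Gamma(D-s+1)}{\prod_{j=0}^2\Gamma(\nu_j+\ell_js+1)}.$$
At each integer $s\notin[0,D]$, some $\nu_j+\ell_js$ is a negative integer. Thus $\varphi$ is entire, and its zeros are real and lie outside $[0,D]$. By the Weierstrass product for the gamma function, $\varphi$ is a limit of functions $e^{cs}Q(s)$, where $c\in\mathbb R$ and $Q$ is a real polynomial whose zeros are real and lie outside $[0,D]$.

Laguerre's theorem (see [PS, Part V]) states that for such $Q$, if $\sum_{i=0}^Dp_ix^i$ has only real zeros then so does $\sum_{i=0}^DQ(i)p_ix^i$. Applying it to $(1+x)^D$ and passing to the limit, we find that
$$\sum_{i=0}^D\frac{x^i}{(\nu+i\ell)!}$$
has only real zeros. They are negative since the coefficients are positive, and $X$ is one of them by (2.1). ∎

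*Proof of Theorem* 1.2(ii). Suppose that $l=2$ and $c_g(f)=0$. By Lemma 2.2 we may assume that $\alpha=(1,x,-1)$ with $x$ real. As $S_g\ne\emptyset$, the number $M=gm/d$ is an integer, and $0<M<2g$. Now
$$f(z)^g=h(z^d),\qquad\text{where }h(y)=y^{-M}(1+xy-y^2)^g.$$
All zeros of $h$ are real and $c_1(h)=0$. By Theorem 1.6, $c_{2g}(f)=c_2(h)\ne0$. ∎

**Lemma 2.3.** *If $c_g(f)=c_{2g}(f)=0$, then there is a positive real vector $\mu$ with $\mathbf 1\cdot\mu=g$ and $e\cdot\mu=0$ such that*
$$\sum_{j=0}^2\frac{\ell_j^2}{\mu_j}\ll1\qquad\text{and}\qquad\log|X|=\sum_{j=0}^2\ell_j\log\mu_j+O(1).\tag{2.2}$$

*Proof.* By Lemma 2.2, the terms of (2.1) alternate in sign, up to a common factor. Their absolute values $T(\nu)=|\alpha^\nu|/\nu!$ form a log-concave sequence. Such a sum is nonzero if one of the absolute values exceeds the sum of its two neighbours.

Hence there are $\nu,\nu'\in S_g$ with $\nu'=\nu+\ell$ and
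$$\frac12\le\frac{T(\nu')}{T(\nu)}\le2.\tag{2.3}$$
For the same reason, $T(\nu+\nu')\le T(2\nu)+T(2\nu')$. Put $\mu=(\nu+\nu')/2$ and $B(p,q)=2^{-p-q}\binom{p+q}p$. For $p+q\ge1$ we have the standard estimates
$$B(p,p)\gg\frac1{\sqrt{p+1}},\qquad B(p,q)\ll\frac1{\sqrt{p+q+1}}\exp\Big(-\frac{(p-q)^2}{8(p+q)}\Big).$$
Therefore
$$\frac{T(\nu+\nu')}{T(2\nu)}=\frac{T(\nu')}{T(\nu)}\prod_{j=0}^2\frac{B(\nu_j,\nu_j)}{B(\nu_j,\nu_j')}\gg\exp\Big(\frac1{16}\sum_{j=0}^2\frac{\ell_j^2}{\mu_j}\Big).$$
The same bound holds with $\nu$ and $\nu'$ interchanged. This proves the first part of (2.2).

If $\mu_j\ge|\ell_j|$, then $\log(\nu_j'!/\nu_j!)=\ell_j\log\mu_j+O(\ell_j^2/\mu_j)$. If $\mu_j<|\ell_j|$, then $|\ell_j|\ll1$ and $1/2\le\mu_j\ll1$ by the first part. In both cases $\log(\nu_j'!/\nu_j!)=\ell_j\log\mu_j+O(1)$. The second part now follows from (2.3). ∎

S. Neuwirth [N] showed that a trigonometric trinomial attains its maximum modulus at most twice in a period. We need a version which also covers limits of trinomials. For $1\le\lambda<\infty$ define
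$$\phi_\lambda(x)=\lambda\Big(1-\cos\frac x{\sqrt\lambda}\Big)\quad\text{on }\ G_\lambda=\mathbb R/2\pi\sqrt\lambda\,\mathbb Z,$$
and put $\phi_\infty(x)=x^2/2$ on $G_\infty=\mathbb R$. Note that
$$\frac{2x^2}{\pi^2}\le\phi_\lambda(x)\le\frac{x^2}2\qquad\text{for }|x|\le\pi\sqrt\lambda.\tag{2.4}$$

**Lemma 2.4.** *Let $\lambda_0,\lambda_1,\lambda_2\in[1,\infty]$, and let $\omega\in\mathbb R^3$ be a unit vector. Whenever $\lambda_j<\infty$, suppose that $n_j=|\omega_j|\sqrt{\lambda_j}$ is a positive integer, and that $n_j\ge2$ if $j\ne2$. Consider*
$$U(\xi)=\sum_{j=0}^2\phi_{\lambda_j}(\xi_j)\quad\text{on}\quad\mathcal T=\Big\{\xi\in\prod_{j=0}^2G_{\lambda_j}:\ \omega\cdot\xi\equiv\pi\ (\mathrm{mod}\ 2\pi)\Big\}.$$

(i) *The minimum of $U$ is attained exactly at two possibly equal points $\pm\xi^*$, where $\omega_j\xi_j^*\ge0$ for all $j$ and $\omega\cdot\xi^*=\pi$.*

(ii) *The Hessian of $U$ at $\xi^*$ is positive definite on $\omega^\perp$, except possibly when*
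$$\lambda_2<\infty,\quad n_2=1\quad\text{and}\quad\xi^*=(0,0,\pm\pi\sqrt{\lambda_2}).\tag{2.5}$$

*Proof.* Choose representatives with $x_j=|\xi_j|\le\pi\sqrt{\lambda_j}$. On $\mathcal T$ we have $\sum|\omega_j|x_j\ge\pi$, and $U$ is strictly increasing in each $x_j$. So at a minimum $\sum|\omega_j|x_j=\pi$, and the nonzero numbers $\omega_j\xi_j$ have a common sign. It remains to minimize $U$ on
$$\Big\{x\in\mathbb R_{\ge0}^3:\ \sum_j|\omega_j|x_j=\pi\Big\}.$$
Put $\theta_j=x_j/\sqrt{\lambda_j}$, with $\theta_j=0$ if $\lambda_j=\infty$. The Hessian is $\sum\eta_j^2\cos\theta_j$.

Suppose first that no $n_j$ equals $1$. Then all $\theta_j\le\pi/2$, so $U$ is strictly convex on this set and its minimum is unique. At most one $\theta_j$ equals $\pi/2$, and then $\omega_j\ne0$. Thus the Hessian is positive definite on $\omega^\perp$.

Now suppose that $\lambda_2<\infty$ and $n_2=1$. If $\omega_0=\omega_1=0$, the unique minimum is given by (2.5). Otherwise put $\varepsilon=\pi-\theta_2\in[0,\pi]$ and
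$$V(\varepsilon)=\min\{\phi_{\lambda_0}(x_0)+\phi_{\lambda_1}(x_1):\ x_0,x_1\ge0,\ |\omega_0|x_0+|\omega_1|x_1=\varepsilon\}.$$
By strict convexity this minimum is attained at a unique point. At that point write $\varepsilon_j=|\omega_j|x_j$. For $0<\varepsilon<\pi$, Lagrange multipliers give $V',V''>0$ and
$$\frac{V'(\varepsilon)}{V''(\varepsilon)}=\sum_{j=0}^1|\omega_j|\frac{\phi_{\lambda_j}'(x_j)}{\phi_{\lambda_j}''(x_j)}=\sum_{j=0}^1n_j\tan\frac{\varepsilon_j}{n_j},$$
where the $j$th term means $\varepsilon_j$ if $\lambda_j=\infty$. For $\varepsilon<\pi/2$ this is less than $\tan\varepsilon_0+\tan\varepsilon_1\le\tan\varepsilon$. Hence $V''/V'>\cot\varepsilon$ on all of $(0,\pi)$, so $V'(\varepsilon)/\sin\varepsilon$ has positive derivative there.

We have to minimize $V(\varepsilon)+\lambda_2(1+\cos\varepsilon)$, whose derivative is
$$\Big(\frac{V'(\varepsilon)}{\sin\varepsilon}-\lambda_2\Big)\sin\varepsilon.$$
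This is positive near $\pi$. Therefore the minimum is unique. Either it is at $\varepsilon=0$, which is (2.5), or it is an interior point with positive second derivative. In the latter case the full Hessian is positive definite on $\omega^\perp$, since $\cos\theta_0$ and $\cos\theta_1$ are positive. ∎

From now on assume that $l\ge3$ and $c_g(f)=c_{2g}(f)=0$. Replacing $z$ by $1/z$ if necessary, we take $a\le b$. Then $|\ell_0|\ge2$ and $\ell_1\ge3$.

The function $\rho\mapsto\max_{|z|=\rho}|f(z)|$ tends to infinity as $\rho\to0$ or $\rho\to\infty$. We normalize $f$ so that its minimum is attained at $\rho=1$ and equals $g$. Put $R_j=|\alpha_j|$, so that $R_j\le g$. As $X<0$, we may also assume that all $\alpha_j$ are real, and that $\alpha=(R_0,R_1,-R_2)$ if $a=1$. Define
$$\Lambda=\Big(\sum_{j=0}^2\frac{\ell_j^2}{R_j}\Big)^{-1},\qquad\lambda_j=\frac{R_j}\Lambda,\qquad\omega_j=\frac{\ell_j}{\sqrt{\lambda_j}}.$$
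Then $\Lambda\le g$, and these data satisfy the hypotheses of Lemma 2.4 with $n_j=|\ell_j|$.

By means of $\xi_j=\sqrt{\lambda_j}\,\psi_j$ we identify $\mathcal T$ with
$$\{\psi\in(\mathbb R/2\pi\mathbb Z)^3:\ \ell\cdot\psi\equiv\pi\},$$
equipped with the metric $\|\psi\|^2=\sum\lambda_j\psi_j^2$. Let $\psi^*$ correspond to $\xi^*$, and put $\theta_j=|\psi_j^*|\le\pi/|\ell_j|$. Set
$$u=\frac e{\|e\|},\qquad P=\frac{2\pi\|e\|}d,\qquad F(t)=\sum_{j=0}^2\alpha_j\exp(iu_jt).$$
The vectors $\mathbf 1$ and $(e-e_0\mathbf 1)/d=(0,a,l)$ form a basis of $\mathbb Z^3\cap\ell^\perp$. So
$$\psi(t,s)=\arg\alpha+tu+s\mathbf 1\qquad(0\le t<P,\ 0\le s<2\pi)$$
parametrizes $\mathcal T$ bijectively. As $|F(t)|=\max_s\sum R_j\cos\psi_j(t,s)$, we get
$$W(t):=\frac{g-|F(t)|}\Lambda=\min_sU(\psi(t,s))-\min_{\mathcal T}U.\tag{2.6}$$
By Lemma 2.4, the maxima of $|F|$ on $\mathbb R/P\mathbb Z$ are two possibly equal points $\pm t_1$, corresponding to $\pm\psi^*$.

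At these points $zf'(z)/f(z)$ takes the values $g^{-1}\sum e_jR_j\exp(\pm i\psi_j^*)$. The values are real because $|f|$ is maximal along the circle, and hence they are equal. They must vanish, for otherwise a small change of $\rho$ would decrease the maximum modulus. Thus
$$\sum_{j=0}^2R_j\exp(i\psi_j^*)=g\qquad\text{and}\qquad\sum_{j=0}^2e_jR_j\exp(i\psi_j^*)=0.\tag{2.7}$$

**Lemma 2.5.** *We have $\Lambda\gg1$.*

*Proof.* Let $\mu$ be as in Lemma 2.3. Then $\mu_j\ge c\ell_j^2$ for an absolute $c>0$, and
$$\sum_{j=0}^2\ell_j\log\frac{R_j}{\mu_j}=O(1).\tag{2.8}$$
By (2.7) there are real numbers $x$ and $y$ with
$$R_j\cos\theta_j=\mu_j+\ell_jx,\qquad R_j\sin\theta_j=|\ell_j|y\qquad(j=0,1,2).$$
Suppose that $R_h<\varepsilon\ell_h^2$ for some $h$, where $0<\varepsilon<c/10$. Then $0\le y\le\pi\varepsilon$ and $-\ell_hx\ge(c-\varepsilon)\ell_h^2$. In particular $|x|>y$.

If $h=1$, then $x<0$, and so $R_j>\mu_j$ for $j=0,2$. All three terms of (2.8) are then negative.

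If $h\ne1$, then $x>0$ and $R_1>\mu_1$. Let $j=2-h$ be the remaining index. When $\theta_j\le\pi/2$ we have
$$R_j\le R_j\cos\theta_j+R_j\sin\theta_j=\mu_j-|\ell_j|(x-y)<\mu_j.$$
When $\theta_j>\pi/2$, we compare $\psi^*$ with the point of $\mathcal T$ whose only nonzero coordinate is $\psi_h=\pi/\ell_h$. This gives
$$R_j\le R_j(1-\cos\theta_j)\le R_h\Big(1-\cos\frac\pi{\ell_h}\Big)<5\varepsilon<\mu_j.$$
So all three terms of (2.8) are positive.

In either case the $h$th term has absolute value at least $\log(c/\varepsilon)$. Hence (2.8) forces $\varepsilon\gg1$. Therefore $R_j\gg\ell_j^2$ for every $j$, as required. ∎

**Lemma 2.6.** *In the metric $\|\cdot\|$, the sine of the angle between $u$ and $\mathbf 1$ is at least $1/3$. Moreover,*
$$\int_0^P\exp(-W(t))\,dt\ll1.$$

*Proof.* The linear form $v\mapsto\sum\lambda_j\exp(i\psi_j^*)v_j$ has norm at most $\|\mathbf 1\|$. By (2.7) it vanishes at $u$, while its value at $\mathbf 1$ is
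$$g/\Lambda\ge\max_j\lambda_j\ge\|\mathbf 1\|^2/3.$$
This gives the first assertion.

Second derivatives of $U$ in unit directions are at most $1$, and $\min U\le U(\pi\omega)\le\pi^2/2$. So by (2.6), for each $t$ the circle $s\mapsto\psi(t,s)$ contains an arc of length $1$ on which $U\le W(t)+O(1)$. Using the first assertion and (2.4), we obtain
$$\int_0^P\exp(-W(t))\,dt\ll\int_{\mathcal T}\exp(-U)\,dA\le\sum_{h\text{ odd}}\int_{\omega\cdot\xi=h\pi}\exp\Big(-\frac{2|\xi|^2}{\pi^2}\Big)dA\ll1,$$
where $dA$ is the element of area. ∎

*Proof of Theorem* 1.2(i). Suppose that the assertion is false. Then for every $N\ge2$ there is a trinomial $f$ with
$$c_{kg}(f)=0\qquad\text{for }k=1,\ldots,N.\tag{2.9}$$
By part (ii) we have $l\ge3$, and we normalize $f$ as above. All quantities now depend on $N$, and limits are taken as $N\to\infty$ along a subsequence which we refine freely.

Put $\eta_j=\sqrt{\lambda_j}\,u_j$, so that $\eta$ is a unit vector orthogonal to $\omega$. We may assume that $\omega$, $\eta$ and $\xi^*$ converge, and that each $\lambda_j$ converges in $[1,\infty]$. If $\lambda_j$ has a finite limit, then $\ell_j$ is eventually constant. So the limiting data also satisfy the hypotheses of Lemma 2.4.

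We claim that for each $\delta>0$ there is $c_\delta>0$ such that, for all large $N$,
$$W(t)\ge c_\delta\quad\text{whenever }t\in\mathbb R/P\mathbb Z\text{ has distance at least }\delta\text{ from }\pm t_1.\tag{2.10}$$
Indeed, consider points $\xi\in\mathcal T$ with $U(\xi)-\min U\to0$. By (2.4) they have bounded representatives. Every point of the limiting $\mathcal T$ is a limit of points of the sets $\mathcal T$, as one sees by moving it by $o(1)$ in the direction $\omega$. So each limit point of the $\xi$ minimizes the limiting function. This applies in particular to $\xi^*$.

By Lemma 2.4(i) for the limiting data, the distance from $\xi$ to $\{\pm\xi^*\}$ tends to zero. A short vector joining two points of $\mathcal T$ lies in the plane spanned by $u$ and $\mathbf 1$. Now (2.10) follows from (2.6) and the first assertion of Lemma 2.6.

We shall choose $k=k(N)\le N$ with $k\to\infty$. Then $K=k\Lambda\to\infty$ by Lemma 2.5. Since $d\mid gm$, the function $F^g$ has period $P$, and (2.9) gives
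$$I:=\int_{\mathbb R/P\mathbb Z}\Big(\frac{F(t)}g\Big)^{kg}dt=0.\tag{2.11}$$
The integrand has modulus at most $\exp(-KW(t))$. By (2.10) and Lemma 2.6, the part of $I$ outside the $\delta$-neighbourhoods of $\pm t_1$ is $O(\exp(-(K-1)c_\delta))$.

Near $t_1$ we use
$$H(t)=\frac g\Lambda\log\frac{F(t_1+t)}{F(t_1)}.$$
By (2.7),
$$H(t)=\frac g\Lambda\log\Big(1+\frac\Lambda g\sum_{j=0}^2\lambda_j\exp(i\psi_j^*)\big(\exp(iu_jt)-1-iu_jt\big)\Big).$$
Since $\sum\lambda_ju_j^2=1$, $|u_j|\le1$ and $\Lambda\le g$, the functions $H$ are analytic and uniformly bounded for complex $|t|\le1/2$. We may assume that they converge in this disc to a function $H_\infty$. We have $H(t)=-qt^2/2-i\gamma t^3/6+O(t^4)$, where
$$q=\sum_{j=0}^2\exp(i\psi_j^*)\,\eta_j^2\qquad\text{and}\qquad\gamma=\sum_{j=0}^2\exp(i\psi_j^*)\frac{\eta_j^3}{\sqrt{\lambda_j}}.$$
Here $\operatorname{Re}q\ge0$ is the value at $\eta$ of the Hessian of $U$ at $\xi^*$. Let $q_\infty$ and $\gamma_\infty$ be the limits of $q$ and $\gamma$.

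We shall also use the following consequence of Dirichlet's approximation theorem, obtained by taking $k$ among the multiples of $\lfloor\sqrt N\rfloor$: for any sequence $\zeta=\zeta(N)$ on the unit circle, one can choose $k\le N$ with $k\to\infty$ and $\zeta^k\to1$.

*Case* 1: $\operatorname{Re}q_\infty>0$.

Here $\operatorname{Re}H$ is uniformly strictly concave on a fixed real neighbourhood of $0$. So the points $\pm t_1$ either coincide or stay a fixed distance apart. Put $\zeta=(F(t_1)/g)^g$ and choose $k$ with $\zeta^k\to1$.

For small fixed $\delta$, the substitution $t\mapsto t/\sqrt K$ and dominated convergence show that the $\delta$-neighbourhood of $t_1$ contributes
$$\zeta^k\int_{-\delta}^\delta\exp(KH(t))\,dt=\sqrt{\frac{2\pi}K}\,\big(q_\infty^{-1/2}+o(1)\big)$$
to $I$, with the principal square root. If $-t_1$ is a different point, its neighbourhood contributes the complex conjugate, because $f$ has real coefficients. As $\operatorname{Re}q_\infty^{-1/2}>0$, we get $I\ne0$ for large $N$. This contradicts (2.11).

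*Case* 2: $\operatorname{Re}q_\infty=0$.

By Lemma 2.4(ii), the limiting data satisfy (2.5). Thus $a=1$ for large $N$, the numbers $\exp(i\psi_j^*)$ tend to $1,1,-1$, and $q_\infty=0$.

In the limit, $\eta$ is a null vector of the form $\eta_0^2+\eta_1^2-\eta_2^2$, which is positive semidefinite on $\omega^\perp$. Therefore the limits satisfy $(\eta_0,\eta_1,-\eta_2)=\pm\omega$ and $\omega_0^2+\omega_1^2=\omega_2^2=1/2$. It follows that
$$\pm\gamma_\infty=\lim\sum_{j=0}^2\frac{\omega_j^4}{\ell_j}\le\frac1{12}-\frac14<0,$$
since $\ell_0<0$, $\ell_1\ge3$ and $\ell_2=-1$. So $H_\infty$ has a zero of order exactly three at the origin.

Recall that $\alpha=(R_0,R_1,-R_2)$. The distance between $\psi(0,0)=(0,0,\pi)$ and $\psi^*$ tends to zero, so $t_1\to0$ by Lemma 2.6. Hence
$$\widetilde H(t)=\frac g\Lambda\log\frac{F(t)}{F(0)}$$
also converges to $H_\infty$, and $|F(0)/g|^{kg}=\exp(o(K))$. Moreover, $\widetilde H(-\bar t)=\overline{\widetilde H(t)}$. Changing the sign of $t$ if necessary, we have $H_\infty(t)=ict^3/3+\cdots$ with $c>0$.

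We now apply the method of Chester, Friedman and Ursell for two coalescing saddle points ([CFU]; see also [O, Chapter 9]). It provides analytic coordinates $w=w(t)$ on a fixed disc about $0$, converging to a coordinate $c^{1/3}t+\cdots$, such that
$$\widetilde H(t)=i\Big(\frac{w^3}3+\beta w\Big)+C,\qquad\text{with }\beta\to0\text{ and }C\to0.$$
This normal form is unique, so the symmetry of $\widetilde H$ makes $\beta$ real.

By (2.10) we have $\operatorname{Re}H_\infty(\pm\delta)<0$. For small fixed $\delta$, the limits of $w(\delta)$ and $w(-\delta)$ therefore lie in the sectors $0<\arg w<\pi/3$ and $2\pi/3<\arg w<\pi$. These are the sectors joined by the contour of the Airy integral. The first term of the uniform expansion in [CFU] gives
$$\int_{-\delta}^\delta\exp(K\widetilde H(t))\,dt=\frac{2\pi\exp(KC)}{(cK)^{1/3}}\big(\operatorname{Ai}(x)+o(A(x))\big),\tag{2.12}$$
where
$$x=K^{2/3}\beta\qquad\text{and}\qquad A(x)=(1+|x|)^{-1/4}\exp\Big(-\frac23\max\{x,0\}^{3/2}\Big).$$
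The term of the expansion involving $K^{-1/3}\operatorname{Ai}'(x)$ is included in the error, as it is $O((K^{-1/3}+|\beta|^{1/2})A(x))$.

Since $\beta,C\to0$, the quantity $|\exp(KC)|K^{-1/3}A(x)$ is $\exp(o(K))$. Thus the rest of $I$ is negligible, and it suffices to choose $k$ so that $|\operatorname{Ai}(x)|\gg A(x)$.

If $\beta\ge0$ along a subsequence, this holds for any $k\to\infty$. Otherwise we may assume $\beta<0$, and we put $\sigma=\frac23\Lambda|\beta|^{3/2}$, so that $\frac23|x|^{3/2}=k\sigma$.

If $\sigma\to0$ along a subsequence, let $k\to\infty$ so slowly that $k\sigma\to0$. Then $\operatorname{Ai}(x)\to\operatorname{Ai}(0)>0$.

If $\sigma$ is bounded away from zero, choose $k\to\infty$ with $\exp(ik\sigma)\to1$. Then $x\to-\infty$ and
$$\operatorname{Ai}(x)=\frac{\cos(k\sigma-\pi/4)+o(1)}{\sqrt\pi\,|x|^{1/4}}\gg A(x).$$

In each situation (2.12) gives $I\neq0$ for large $N$, contrary to (2.11). This proves Theorem 1.2(i). ∎

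## 3. Proof of Theorem 1.6

**Lemma 3.1.** *Put $w_k=4^k/\binom{2k}k$. For $0\le h\le m$ we have*
$$\frac{w_{m-h}}{w_m}=\sum_{j=0}^h\binom hj\frac{(-1/2)_j(m-j)!}{m!}.\tag{3.1}$$

*Proof.* Since $w_{k-1}/w_k=(k-1/2)/k$, the left-hand side is $(1/2-m)_h/(-m)_h$. By the Chu–Vandermonde identity this equals
$$\sum_{j=0}^h(-1)^j\binom hj\frac{(-1/2)_j}{(-m)_j},$$
which is the right-hand side. ∎

*Proof of Theorem* 1.6. For $0\le h\le m$, let $M_h$ be the sum of all monomials in $x_1,\ldots,x_{m+n}$ in which $h$ variables have exponent $2$, another $2m-2h$ have exponent $1$, and the rest have exponent $0$. Expanding $\prod_i(1+2x_iz+x_i^2z^2)$, we get
$$c_2(f)=\sum_{h=0}^m4^{m-h}M_h.$$

To obtain a given monomial of $M_h$ in $\Sigma_j$, we first choose $I$ among its $h$ squared variables. We then divide its $2m-2h$ linear variables equally between the two factors $E_{m-j}$. Hence
$$\Sigma_j=\sum_{h=j}^m\binom hj\binom{2m-2h}{m-h}M_h.$$
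Together with (3.1), this gives
$$\sum_{j=0}^m\frac{(-1/2)_j(m-j)!}{m!}\,\Sigma_j=\sum_{h=0}^m\frac{w_{m-h}}{w_m}\binom{2m-2h}{m-h}M_h=\frac{c_2(f)}{w_m}.$$
As $\Sigma_0=c_1(f)^2$ and $(-1/2)_j=-\frac12(1/2)_{j-1}$ for $j\ge1$, we have proved (1.2).

Now let $f$ be a Laurent polynomial with $m,n\ge1$ whose zeros lie on a line through the origin. After multiplying $f$ by a constant and rotating $z$, we may assume that it has the form in the theorem with all $x_i$ real and nonzero. Then every $\Sigma_j$ is nonnegative, and
$$\Sigma_m=E_m(x_1^2,\ldots,x_{m+n}^2)>0.$$
So by (1.2), $c_1(f)=0$ implies $c_2(f)<0$. Therefore $r(f)\le2$. ∎

## 4. Two conjectures

We expect that the constant in Theorem 1.2(i) can be taken to be $2$.

**Conjecture 4.1.** *Every trinomial* (1.1) *satisfies $r(f)\le2g(f)$.*

*Remark* 4.2. By Lemma 2.1, this would remove the exceptional pairs $(a,b)$ from Corollary 1.3. Besides Theorem 1.2(ii), it is supported by the main term in Case 1 above. If $|\zeta|=1$, $\operatorname{Re}q>0$ and $\operatorname{Re}(\zeta q^{-1/2})=0$, then
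$$\operatorname{Re}(\zeta^2q^{-1/2})=-\frac{\operatorname{Re}q^{1/2}}{|q|}\ne0.$$

The definition of $g(f)$ makes sense for any number of terms, and always $g(f)\le m+n$.

**Conjecture 4.3.** *For each $t\ge4$ there is a constant $L_t$ such that $r(f)\le L_t\,g(f)$ for every Laurent polynomial $f$ with $t$ terms and $m,n\ge1$.*

## References

[BB] D. Batenkov and G. Binyamini, *Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation*, J. Differential Equations **259** (2015), 5769–5781.

[CFU] C. Chester, B. Friedman and F. Ursell, *An extension of the method of steepest descents*, Proc. Cambridge Philos. Soc. **53** (1957), 599–611.

[DK] J. J. Duistermaat and W. van der Kallen, *Constant terms in powers of a Laurent polynomial*, Indag. Math. (N.S.) **9** (1998), 221–231.

[ESV] D. Erman, G. G. Smith and A. Várilly-Alvarado, *Laurent polynomials and Eulerian numbers*, J. Combin. Theory Ser. A **118** (2011), 396–402.

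[M] A. W. Marcus, *A determinantal identity for the permanent of a rank 2 matrix*, Amer. Math. Monthly **129** (2022).

[N] S. Neuwirth, *The maximum modulus of a trigonometric trinomial*, J. Anal. Math. **104** (2008), 371–396.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, New York, 1974.

[PS] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Springer, Berlin, 1976.

[Y] Y. Yu, *Confirming two conjectures of Su and Wang on binomial coefficients*, Adv. in Appl. Math. **43** (2009), 317–322.
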